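\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cv}{\mathcal{C}}
\newcommand{\rev}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Why does pay-per-play work? Two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chawla, Devanur, Karlin and Sivan studied how to price a good whose value to the buyer changes with every use. They proved one principal theorem for each of two models. If the value stays constant until the buyer loses interest, a constant price per use matches the best one-time price in revenue, welfare and buyer utility simultaneously. If the value follows a random walk, a free trial followed by a constant price per use collects a constant fraction of the buyer's cumulative value, even when he tolerates no risk.

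We give simpler, self-contained proofs of both theorems. For the first, an explicit price and one inequality replace a price-lowering process. For the second, a single quadratic identity replaces the reflection principle, the hitting time of a conditioned walk, and the computation of the cumulative value. We keep the original trial length and price, and obtain a better constant.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Someone who installs a game knows how much he wants to play it now, but not how much he will want to after fifty rounds. A seller can ask him for one payment that covers all future use, a \emph{buy-it-now} (BIN) scheme. She can also charge for each use separately, a \emph{pay-per-play} (PPP) scheme, possibly after a free trial. Chawla, Devanur, Karlin and Sivan~\cite{CDKS14} introduced a model for this choice, and showed that PPP does well even when the buyer refuses any chance of a loss.

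They single out two results. Their Theorem~3.1, on the binary value model, is the one they call their strongest. Their Theorem~4.7, on free trials, is their strongest for the random walk model, and the free trial guarantee became the main result of the published versions~\cite{CDKS16,CDKS22}. We reprove both in full.

\begin{itemize}
\item {\bf An explicit price in the binary value model.} The proof in~\cite{CDKS14} locates the marginal BIN customer, sets the PPP price to his value, and then lowers it gradually until buyer utility catches up. To justify the last step one must control how revenue varies with the price. We instead divide the BIN price by the average usage of the BIN customers. One inequality shows that all of them stay, and the three comparisons follow together. No threshold type or continuity argument is needed. (Theorem~\ref{thm:binary})

\item {\bf Free trials from one identity.} The proof in~\cite{CDKS14} counts buyers whose value reaches its maximum \emph{before the trial ends}. It therefore needs the hitting time of a walk conditioned to reach the maximum, which comes from a cubic martingale. It also uses the reflection principle and solves a recurrence for the cumulative value. We count buyers whose value reaches its maximum \emph{before they quit}, however long this takes. There are many of them because expected value is conserved and quitters carry little of it away. The only inputs are the elementary Lemma~\ref{lem:time}, Markov's inequality, and optional stopping for a bounded martingale. (Theorem~\ref{thm:trial})

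\item {\bf General walks.} Appendix~B of~\cite{CDKS14} outlines an extension to Markov martingales with steps of size at most $\epsilon$, with a third-moment correction and $O(\epsilon)$ error terms. Our argument gives a complete proof of the free trial theorem in that setting. It uses neither third moments nor the Markov property, and it covers initial values far below $\epsilon$. (Theorem~\ref{thm:general})
\end{itemize}

\paragraph{Related Work.}
The models, the two theorems and the parameters of the trial are due to~\cite{CDKS14}. We also keep two ideas from its proofs: choosing a PPP price that retains every BIN customer, and bounding revenue by the time a walk takes to fall from the maximum to the price, less the length of the trial. Our comparisons and theorem numbers refer to the arXiv text~\cite{CDKS14}. We have seen only the abstracts of~\cite{CDKS16,CDKS22}, and we know of no proofs by other authors.

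Lemma~\ref{lem:time} is a form of Wald's second identity. The quadratic martingale behind it is the textbook tool for the gambler's ruin problem~\cite{LPW09}, and Appendix~B of~\cite{CDKS14} uses it for that purpose. Centering it at the reflecting barrier makes it valid there too. Fixed fees and usage fees have also been compared in other models of information goods; see~\cite{Sun04,BBK15}.

\section{Model \& Preliminaries}
\label{sec:prelim}

\paragraph{Basic Setup.}
We use the model of~\cite{CDKS14}, with one buyer and a seller who has no production cost. After $t$ uses, the buyer learns his value $V_t$ for the next use. His \emph{type} $V_0\in[0,1]$ is drawn from a known distribution. After a random number $L$ of uses, his \emph{lifetime}, the value becomes $0$ permanently. The expected \emph{cumulative value} of type $v$ is
\[
\cv(v)=\E\Big[\sum_{0\le t<L}V_t \;\Big|\; V_0=v\Big].
\]

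\paragraph{Value evolution.} There are two models.
\begin{itemize}
\item {\bf The binary value model:} $V_t=V_0$ for all $t<L$. The function $m(v)=\E[L\mid V_0=v]$ is finite and non-decreasing on $[0,1]$. Here $\cv(v)=v\,m(v)$.
\item {\bf The random walk model:} $V_t$ moves on $\{0,\delta,2\delta,\dots,1\}$. From an interior point it steps by $\pm\delta$ according to a fresh fair coin. From $1$ it is reflected to $1-\delta$, and at $0$ it is absorbed. Appendix~\ref{sec:general} allows other steps and arbitrary starting points.
\end{itemize}

\paragraph{Revenue, welfare and utility.}
\emph{Revenue} is the buyer's expected total payment, \emph{welfare} is the expected total value of the uses he makes, and \emph{utility} is welfare minus revenue. Unless a type is specified, these expectations include the draw of $V_0$.

\paragraph{Purchase behavior.}
A \emph{risk neutral} buyer of type $v$ accepts a BIN price $q$ exactly when $\cv(v)\ge q$. An \emph{infinitely risk averse} buyer maximizes expected utility subject to his future utility being non-negative almost surely. Our PPP prices never fall, so, as in~\cite{CDKS14}, he continues exactly as long as his current value is positive and at least the current price. Indeed, such a purchase is safe because he may stop right after it, whereas a value below the price may never recover.

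\section{Binary value model}
\label{sec:binary}

We choose the price per use at which the BIN customers, as a group, would pay exactly what they paid before. The only thing to check is that none of them leaves.

\begin{theorem}[{\cite[Theorem 3.1]{CDKS14}}]
\label{thm:binary}
In the binary value model, consider any BIN scheme, for instance the revenue optimal one, facing a risk neutral buyer. Some constant price PPP scheme facing an infinitely risk averse buyer achieves at least the same revenue, welfare and utility simultaneously.
\end{theorem}

\begin{proof}
Let $q$ be the BIN price and let $A=\{v: v\,m(v)\ge q\}$ be the set of types that accept it. If $q=0$ or $\Prob[V_0\in A]=0$, the PPP price $0$ works. Otherwise set\footnote{We have $0<\bar m\le m(1)<\infty$. If one allows $m$ to be unbounded and $\bar m=\infty$, the theorem is trivial: $A$ is bounded away from $0$, and the price $\frac12\inf A$ makes all three quantities infinite.}
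\[
p=q/\bar m,\qquad\text{where } \bar m=\E[m(V_0)\mid V_0\in A].
\]
For $u,v\in A$, the type $w=\min(u,v)$ is also in $A$, so
\[
v\,m(u)\;\ge\; w\,m(w)\;\ge\; q .
\]
Averaging over $u\in A$ gives $v\bar m\ge q$, that is, $v\ge p$. Hence under PPP every type in $A$ buys throughout his lifetime, and these types pay $p\bar m=q$ on average. They therefore contribute the same welfare, revenue and utility to both schemes. The other types contribute zero to all three quantities under BIN, and non-negative amounts under PPP.
\end{proof}

\begin{remark}
The gain comes exactly from the types $v\notin A$ with $v\ge p$. Each adds $p\,m(v)$ to revenue and $(v-p)\,m(v)$ to utility. All three inequalities are thus strict whenever the types outside $A$ with $v>p$ and $m(v)>0$ have positive probability.
\end{remark}

\section{The random walk model}
\label{sec:walk}

\subsection{Notation and a basic fact}

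Throughout this section we fix the type $V_0=v$. The squared distance from $1$ measures elapsed time, whether or not the walk has been reflected.

\begin{lemma}
\label{lem:time}
Every stopping time $S\le L$ is finite almost surely and satisfies
\[
\delta^2\,\E[S]=\E[(1-V_S)^2]-(1-v)^2 .
\]
\end{lemma}

\begin{proof}
Before absorption, each step raises $(1-V_t)^2$ by $\delta^2$ in conditional expectation. At an interior point this holds because the step is $\pm\delta$ with mean zero, and at $1$ the quantity goes from $0$ to $\delta^2$. Summing over the steps before $\min(S,k)$ proves the identity for $\min(S,k)$. Its right side is at most $1$, so $\E[S]<\infty$. Now let $k\to\infty$, using monotone convergence on the left and bounded convergence on the right.
\end{proof}

\subsection{A free trial lets PPP collect a constant fraction of the value}

The seller gives away the first $T$ uses, rounded down to an integer, and charges $c$ for each later use. Let $\rev(v)$ be the expected payment of an infinitely risk averse buyer of type $v$.

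\begin{theorem}[{\cite[Theorem 4.7]{CDKS14}}, with explicit constants]
\label{thm:trial}
For $T=\frac{2}{3\delta^2}$ and $c=0.089$, every type $v$ satisfies
\[
\frac{\cv(v)}{200}\;\le\;\frac{v}{100\,\delta^2}\;\le\;\rev(v)\;\le\;\cv(v).
\]
\end{theorem}

\begin{proof}
The last inequality holds because the buyer never pays more for a use than it is worth. The first follows from Lemma~\ref{lem:time} applied to $L$, since values are at most $1$:
\begin{equation}
\label{eq:life}
\cv(v)\le\E[L]=\frac{1-(1-v)^2}{\delta^2}\le\frac{2v}{\delta^2}=3vT .
\end{equation}

For the middle inequality, let $N\le L$ be the number of uses the buyer makes, free or paid. His final value $V_N$ is at most $c$. It is positive only if he declines to pay while still interested, and then $L\ge\lfloor T\rfloor+1>T$. By Markov's inequality and~\eqref{eq:life},
\[
\E[V_N]\le c\,\Prob[L>T]\le 3cv .
\]
Let $H$ be the event that the value reaches $1$ before time $N$. On $H$ let $S$ be the first time it does so, and off $H$ let $S=N$. No reflection occurs before $S$, so the value stopped at $S$ is a bounded martingale. Hence $v=\E[V_S]\le\Prob[H]+\E[V_N]$, which gives
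\[
\Prob[H]\ge(1-3c)\,v .
\]
Subtracting Lemma~\ref{lem:time} for $S$ from Lemma~\ref{lem:time} for $N$, we get
\[
\delta^2\,\E[N-S]=\E[(1-V_N)^2\,\one_H]\ge(1-c)^2\,\Prob[H].
\]
At most $T$ uses are free, so at least $N-S-T\one_H$ are paid for. Therefore
\[
\rev(v)\;\ge\; c\Big(\frac{(1-c)^2}{\delta^2}-T\Big)\Prob[H]
\;\ge\; c\Big((1-c)^2-\frac23\Big)(1-3c)\,\frac{v}{\delta^2}.
\]
The coefficient of $v/\delta^2$ is at least $0.089\cdot0.163\cdot0.733>0.0106$.
\end{proof}

\begin{remark}
The corresponding coefficient in~\cite{CDKS14} is about $0.0073$. The particular parameters play no special role. For $T=a/\delta^2$ and $c\in(0,1)$ with $2c<a<(1-c)^2$, the same lines give the coefficient $c\,((1-c)^2-a)(1-2c/a)$.
\end{remark}

\begin{remark}
The lower bound holds for every attitude to risk. A buyer who never quits while his value covers the price pays, on every path, at least as much as the buyer analyzed above. Ties do not matter either, since we used only $V_N\le c$.
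\end{remark}

\begin{remark}
The proof also covers the Brownian model of~\cite{CDKS14}, with sums replaced by integrals and no rounding of $T$. There $1-V_t=|1-v+\delta B_t|$ until absorption, where $B$ is a standard Brownian motion. Lemma~\ref{lem:time} holds because $(1-v+\delta B_t)^2-\delta^2t$ is a martingale, and the rest is unchanged.
\end{remark}

\begin{remark}
We did not need a formula for $\cv(v)$, but the one in~\cite[Corollary~4.4]{CDKS14} requires a correction. The function
\[
f(v)=\frac{v-v^3/3}{\delta^2}+\frac v3
\]
satisfies $f(0)=0$, $f(1)=1+f(1-\delta)$, and $f(v)=v+\frac12(f(v-\delta)+f(v+\delta))$ at interior points. These equations determine $\cv$, so $\cv=f$. For $\delta=1/3$ this gives $\cv(1)=19/3$, where the cited formula gives $7$. The order of magnitude $v/\delta^2$ is unaffected.

The risk neutral guarantee of~\cite[Theorem~4.6]{CDKS14} also survives. By~\eqref{eq:life},
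\[
\cv(v)-\tfrac12\E[L]=\frac{v^2/2-v^3/3}{\delta^2}+\frac v3>0\qquad\text{for } v>0 .
\]
So at the constant price $1/2$, a risk neutral buyer with positive value always prefers continuing until absorption to quitting. His expected payment is $\frac12\E[L]\ge\frac12\cv(v)$.
\end{remark}

\section{Conclusions}

Each of the two theorems follows from holding an average fixed. In the binary value model it is the average payment of the existing customers. In the random walk model it is the expected value at the moment the buyer either quits or reaches the maximum.

We have not pursued two natural questions. (1)~What is the largest fraction of the cumulative value that a free trial and a constant price can guarantee? Our bound ignores every buyer who never reaches the maximum, and we did not optimize the parameters. (2)~How much negative drift can the argument tolerate?

\appendix

\section{General martingale steps}
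\label{sec:general}

We now treat the model of~\cite[Appendix~B]{CDKS14}, without its Markov assumption. The value starts at $v\in(0,1]$ and changes by at most $\epsilon$ per step. The lifetime $L$ is the first time that $V_t\le0$. For $t<L$ there are two kinds of step.
\begin{itemize}
\item If $V_t\le1$, the step is \emph{ordinary}: given the past, it has mean $0$ and variance $\delta^2>0$.
\item If $V_t>1$, the step is a \emph{reflection}: $V_{t+1}=V_{t-1}$.
\end{itemize}
Thus values lie in $(-\epsilon,1+\epsilon]$. Each reflection directly follows an ordinary step, and moves the value downward within $[1-\epsilon,1+\epsilon]$.

The proof of Theorem~\ref{thm:trial} needs two adjustments. We center the square at $1\pm\epsilon$ to absorb the overshoot at the top, and we measure values from $V_L$ to absorb the overshoot at the bottom.

\begin{theorem}
\label{thm:general}
Suppose $\epsilon\le1/100$. For $T=\frac{2}{3\delta^2}$ and $c=0.089$, every type $v\in(0,1]$ satisfies $\cv(v)/1000\le\rev(v)\le\cv(v)$.
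\end{theorem}

\begin{proof}
The upper bound holds as before. Since $\epsilon$ is only a bound on the step size, we may take $\epsilon=1/100$.

For any constant $b$, an ordinary step raises $(b-V_t)^2$ by $\delta^2$ in conditional expectation. A reflection raises it if $b=1+\epsilon$ and lowers it if $b=1-\epsilon$. At least half of the steps in any initial segment of the lifetime are ordinary. Summing over steps as in Lemma~\ref{lem:time}, we find that $\E[L]<\infty$ and that, for stopping times $S\le N\le L$,
\begin{align}
\tfrac12\delta^2\,\E[L]&\le\E[(1+\epsilon-V_L)^2]-(1+\epsilon-v)^2, \label{eq:upper}\\
\delta^2\,\E[N-S]&\ge\E[(1-\epsilon-V_N)^2-(1-\epsilon-V_S)^2]. \label{eq:lower}
\end{align}
Put $u=\E[v-V_L]>0$. The right side of~\eqref{eq:upper} equals $\E[(v-V_L)(2+2\epsilon-v-V_L)]$, which is at most $(2+3\epsilon)u$. So $\E[L]\le4.06\,u/\delta^2$, and consequently
\[
\cv(v)\le(1+\epsilon)\,\E[L]\le\frac{4.2\,u}{\delta^2}
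\qquad\text{and}\qquad
\Prob[L>T]\le6.09\,u .
\]

Let $N$ be the number of uses the buyer makes. Let $S$ be the smaller of $N$ and the first time that $V_t\ge1$, and let $H=\{V_S\ge1\}$. On $H$ we have $V_S-V_L\le1+2\epsilon$. Off $H$ we have $S=N$, and either $N=L$, or else $L>T$ and $V_N-V_L\le c+\epsilon$. Every step before $S$ is ordinary, so $\E[V_S]=v$ and
\[
u=\E[V_S-V_L]\le(1+2\epsilon)\,\Prob[H]+(c+\epsilon)\,\Prob[L>T]\le1.02\,\Prob[H]+0.603\,u .
\]
Hence $\Prob[H]\ge0.38\,u$. By~\eqref{eq:lower},
\[
\delta^2\,\E[N-S]\ge\big((1-\epsilon-c)^2-4\epsilon^2\big)\,\Prob[H]\ge0.81\,\Prob[H].
\]
Again at least $N-S-T\one_H$ uses are paid for, so
\[
\rev(v)\ge0.089\cdot\Big(0.81-\frac23\Big)\cdot\frac{0.38\,u}{\delta^2}\ge\frac{0.0048\,u}{\delta^2}\ge\frac{\cv(v)}{1000}. \qedhere
\]
\end{proof}

\end{document}
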